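\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem*{ucorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[Monomial Spheres and Arf Semigroups]
{Monomial Subspheres of the Free Complex Sphere:\\
A Classification by Arf Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica's monomial spheres are the noncommutative spaces cut out of the free
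complex sphere by relations which equate a product of coordinates and their
adjoints with a rearranged product. Banica and M\'esz\'aros proved that only
three of them have self-adjoint coordinates. We solve the classification problem
in general, in every dimension. The monomial spheres form seven infinite
families. Four are indexed by integers. The other three are indexed by Arf
semigroups, a class of additive semigroups known from the theory of curve
singularities. As a consequence, we determine which half-liberations of the
unitary group can be defined by permutation relations.
\end{abstract}
\maketitle

\section*{Introduction}

The free complex sphere $S^{N-1}_{\C,+}$ (\cite{Ba15a}, following
\cite{BaGo10}) is the noncommutative space whose algebra is the universal unital
$C^*$-algebra generated by \emph{coordinates} $z_1,\dots,z_N$ with
\[
  \sum_i z_iz_i^*=\sum_i z_i^*z_i=1 .
\]
Imposing relations such as $ab=ba$, $ab^*c=cb^*a$ or $a=a^*$ on all coordinates
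$a,b,c$ produces the classical, half-liberated and real spheres. Banica calls
a subspace \emph{monomial} if it is defined by some set of relations
\[
  z_{i_1}^{e_1}\cdots z_{i_k}^{e_k}
  =z_{i_{\sigma(1)}}^{f_1}\cdots z_{i_{\sigma(k)}}^{f_k}
  \qquad\text{for all } i_1,\dots,i_k,
\]
where $\sigma$ is a permutation and $e_r,f_r\in\{1,*\}$; see
\cite[Prop.~1.5]{Ba15c} and \cite[Chap.~13]{Ba20}. The monomial spheres with
self-adjoint coordinates were classified in \cite{BaMe15}. In the complex case,
examples were studied in \cite{Ba15a}, \cite{Ba15c} and \cite{BaBi17}, but to our
knowledge the classification has remained open. It is carried out in this
article.

The closest result for quantum groups is the classification of categories of
two-colored pair partitions by Mang and Weber (\cite{MaWe18}, \cite{MaWe19a},
\cite{MaWe19b}, \cite{MaWe20}; see also \cite{Ma22}), whose invariants we use.
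Two difficulties separate it from the problem for spheres. First, a sphere has no
comultiplication, so it is not evident that its relations form a category. We
deduce this from positivity in Section~\ref{sec:sphere}. Second, not every
category is generated by permutations. We determine which ones are in
Section~\ref{sec:arf}, and this is where Arf semigroups appear. The proofs of
both Main Theorems are self-contained. Earlier work is discussed further in
Section~\ref{sec:remarks}.

\section{Main Results}\label{sec:main}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The exponents $1$ and $*$ are
identified with the signs $+=+1$ and $-=-1$. Thus $x^+=x$ and $x^-=x^*$ in a
$C^*$-algebra. In a word with exponents $e_1,e_2,\dots$, put
\begin{equation}\label{eq:level}
  h_0=0,\qquad h_r=e_1+\dots+e_r,\qquad \ell_r=\min(h_{r-1},h_r).
\end{equation}
We call $\ell_r$ the \emph{level} of the $r$-th letter.

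A \emph{monomial relation} is an equation $w=w'$ in which each variable occurs
exactly once on each side, with arbitrary exponents. It is imposed for all
substitutions of coordinates for the variables, repetitions allowed. Two
variables are \emph{inverted} if they stand in different orders in $w$ and $w'$.
For two spheres, $S\subseteq S'$ means that there is a $*$-homomorphism
$C(S')\to C(S)$ preserving the coordinates. Equality means mutual inclusion.

An \emph{Arf semigroup} (after \cite{Ar48}) is a set $M\subseteq\N_0$ with
$0\in M$ such that
\[
  d_1+d_2-d_3\in M\qquad\text{whenever } d_1,d_2,d_3\in M
  \text{ and } d_3\le\min(d_1,d_2).
\]
Taking $d_3=0$ shows that $M$ is closed under addition. We do not require
$\N\setminus M$ to be finite. Put $X_M=\Z\setminus(M\cup -M)$.

For $m\in\N$, $n\in\N_0$ and an Arf semigroup $M$, consider these relations.
\begin{itemize}[leftmargin=4.5em]
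\item[$(\mathrm H)$] $ab^*c=cb^*a$.
\item[$(\mathrm R)$] $ab^*=ba^*$.
\item[$(\mathrm P_m)$] $a\,c_1\cdots c_{m-1}\,b=b\,c_1\cdots c_{m-1}\,a$.
\item[$(\mathrm Q_m)$] $a^*b\,c_1\cdots c_{m-1}=c_1\cdots c_{m-1}\,ab^*$.
\item[$(\mathrm Z_{m,n})$] $W_1\cdots W_n=W_1^*\cdots W_n^*$, where each $W_q$ is
  a product of $m$ unstarred variables. For $n=0$ this is no condition.
\item[$(\mathrm A_M)$] All monomial relations in which every variable has the
  same exponent and the same level on both sides, and in which no two variables
  whose levels differ by an element of $M$ are inverted.
\end{itemize}
Each row of the following table defines a family of monomial spheres. To each
sphere the table attaches a subgroup $\Sigma$ of $\Z$, a subgroup $K$ of
$\Z\times\{\pm\}$ and a subset $X$ of $\Z$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|ccc}
 &\text{relations}&\Sigma&K&X\\ \hline
1&(\mathrm A_M)&\{0\}&\{(0,+)\}&X_M\\
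2&(\mathrm A_M),(\mathrm H)&\{0\}&\{(0,+)\}&X_M\cup\{0\}\\
3&(\mathrm A_M),(\mathrm R)&\{0\}&\{0\}\times\{\pm\}&X_M\cup\{0\}\\
4&(\mathrm P_m)&\{0\}&\langle(m,+)\rangle&\Z\\
5&(\mathrm Q_m),(\mathrm Z_{m,n})&2mn\Z&\langle(m,-)\rangle&\Z\setminus m\Z\\
6&(\mathrm Q_m),(\mathrm Z_{m,n}),(\mathrm H)&2mn\Z&\langle(m,-)\rangle&\Z\\
7&(\mathrm Q_m),(\mathrm Z_{m,n}),(\mathrm R)&2mn\Z&m\Z\times\{\pm\}&\Z
\end{array}
\]

\begin{main}\label{main1}
\leavevmode
\begin{enumerate}
\item For $N\ge3$, the spheres in the table are pairwise distinct. More
  precisely, two of them satisfy $S\subseteq S'$ if and only if
  $\Sigma\supseteq\Sigma'$, $K\supseteq K'$ and $X\supseteq X'$.
\item For $N=2$, the spheres of rows~1 and~5 equal those with the same parameters
  in rows~2 and~6, respectively. There are no other coincidences.
\item For $N\ge2$, a sphere in rows~1--3 can be defined by finitely many monomial
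  relations if and only if $\N\setminus M$ is finite.
\end{enumerate}
\end{main}

The second theorem says that the table is complete.

\begin{main}\label{main2}
For every $N\in\N$, every monomial sphere $S\subseteq S^{N-1}_{\C,+}$ is one of
the spheres in the table.
\end{main}

Mang and Weber associate a category of partitions $\mc I_D$, and hence a quantum
group between $U_N$ and $U_N^+$, with every subsemigroup $D$ of $\N_0$
(\cite{MaWe19a}; the definition is recalled in Section~\ref{sec:class}). For
these categories we obtain the following.

\begin{ucorollary}
The category $\mc I_D$ is generated by colored permutations if and only if
$D\cup\{0\}$ is an Arf semigroup.
\end{ucorollary}

\section{Reminder on Two-Colored Pairings and their Categories}

We use the language of \cite{TaWe18}, with all points placed on one line.

\subsection{Pairings and Levels}
A \emph{pairing} $\pi$ consists of points $1,\dots,2k$, where $k\in\N_0$, colors
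$e_1,\dots,e_{2k}\in\{\pm\}$, and a partition of the points into $k$
\emph{blocks} of size two. Blocks $\{r<s\}$ and $\{r'<s'\}$ \emph{cross} if
$r<r'<s<s'$ or $r'<r<s'<s$. The \emph{color sum} is $c(\pi)=e_1+\dots+e_{2k}$.
Levels of points are defined by \eqref{eq:level}. Differences of levels are the
color distances of \cite{MaWe19a}.

The sequence $(h_r)$ is a walk on $\Z$ whose $r$-th step passes through
$\ell_r+\frac12$. This gives two facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Every integer strictly between the levels of two points is the
  level of a point lying between them.
\item\label{L2} For $r\le s$, the number of points of level $l$ in
  $\{r+1,\dots,s\}$ is odd if and only if $l+\frac12$ lies between $h_r$ and
  $h_s$.
\end{enumerate}

\subsection{Categories}
A \emph{category} is a set of pairings which contains the empty pairing and the
one-block pairing with colors $(+,-)$, and which is closed under the following
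operations.
\begin{itemize}
\item \emph{Tensor product}: place two pairings side by side.
\item \emph{Reflection}: reverse the order of the points and invert all colors.
\item \emph{Rotation}: move the first point to the end.
\item \emph{Erasing a turn}: delete two adjacent points of opposite colors and,
  unless they formed a block, join their two partners.
\end{itemize}
The smallest category containing a set $\Pi$ is denoted by $\langle\Pi\rangle$.

\subsection{Monomial Relations as Pairings}\label{sub:dictionary}
A monomial relation $w=w'$ gives a pairing whose points are the letters of
$w\,(w')^*$, colored by their exponents, with one block for each variable. These
pairings are the \emph{colored permutations}, rotated to one line. We identify a
relation with its pairing.

The color sum $c$ of this pairing is the exponent sum of $w$ minus that of $w'$.
Suppose that a variable has exponent $e$ and level $l$ in $w$, and exponent $e'$
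and level $l'$ in $w'$. Then the points of its block have colors $e,-e'$ and
levels $l,\,l'+c$. Two blocks cross if and only if their variables are inverted.

\section{The Category of a Spherical Tuple}\label{sec:sphere}

\begin{definition}
A tuple $z=(z_1,\dots,z_N)$ in a unital $C^*$-algebra is \emph{spherical} if
$\sum_iz_iz_i^*=\sum_iz_i^*z_i=1$. For a pairing $\pi$ on $2k$ points put
\[
  z(\pi)=\sum_i z_{i(1)}^{e_1}\cdots z_{i(2k)}^{e_{2k}} .
\]
Here $i$ runs over the labelings of the blocks by $1,\dots,N$, and $i(r)$ is the
label of the block of $r$. For a set $\Pi$ of pairings, let
$S_\Pi\subseteq S^{N-1}_{\C,+}$ be defined by the relations $z(\pi)=1$ for
$\pi\in\Pi$.
\end{definition}

Let us cut $\pi$ after its $r$-th point, and let $O$ be the set of blocks with
one point on each side. For a labeling $j$ of $O$, let $L_j$ be the sum of the
products $z_{i(1)}^{e_1}\cdots z_{i(r)}^{e_r}$ over all extensions $i$ of $j$ to
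the blocks contained in $\{1,\dots,r\}$. Define $R_j$ in the same way from the
points $r+1,\dots,2k$. Then $z(\pi)=\sum_jL_jR_j$.

The next lemma is the equality case of a Cauchy--Schwarz estimate. Estimates of
this kind for sums over pairings are familiar from \cite{Bu01}.

\begin{lemma}\label{lem:cut}
Let $z$ be spherical and $z(\pi)=1$. Then $L_j=R_j^*$ for every cut and every
$j$.
\end{lemma}

\begin{proof}
We first show $\sum_jL_jL_j^*\le1$ by induction on $r$. This is clear for $r=0$.
Put $y_a=z_a^{e_{r+1}}$, so that $(y_1,\dots,y_N)$ is spherical.

If $r+1$ is the first point of its block, the elements for the next cut are
$L_jy_a$, and the sum does not change. If it is the second point, write the
elements for the present cut as $L_{j,a}$, where $a$ is the label of that block.
The elements for the next cut are $L'_j=\sum_aL_{j,a}y_a$. The matrix
$(y_ay_b^*)_{a,b}$ is a projection, so
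\[
  L'_j(L'_j)^*=\sum_{a,b}L_{j,a}\,y_ay_b^*\,L_{j,b}^*\le\sum_aL_{j,a}L_{j,a}^* .
\]
This completes the induction. Applied to the reflection of $\pi$, the inequality
gives $\sum_jR_j^*R_j\le1$. Hence
\[
  \sum_j(L_j-R_j^*)(L_j-R_j^*)^*\le 2-z(\pi)-z(\pi)^*=0,
\]
and every summand vanishes.
\end{proof}

\begin{proposition}\label{prop:category}
Let $z$ be a spherical tuple.
\begin{enumerate}
\item A monomial relation with pairing $\pi$ holds for $z$ if and only if
  $z(\pi)=1$.
\item The set $\{\pi\mid z(\pi)=1\}$ is a category.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $w_j,w'_j$ for the two sides under the substitution $j$. If the relation
holds, then $z(\pi)=\sum_jw_jw_j^*=1$, by summing over the innermost index first.
Conversely, cutting $\pi$ in the middle gives $L_j=w_j$ and $R_j^*=w'_j$, and
Lemma~\ref{lem:cut} applies.

(b) The set contains the two required pairings. The map $\pi\mapsto z(\pi)$ turns
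tensor products into products and reflections into adjoints. Now let $z(\pi)=1$
and put $e=e_1$.

Cutting after the first point gives $R_a=z_a^{-e}$. The value of the rotated
pairing is therefore $\sum_aR_az_a^e=1$.

Thanks to rotation, it suffices to erase a turn formed by the first two points.
If they form a block, the value does not change. Otherwise, cutting after them
gives $R_{a,b}=(z_a^ez_b^{-e})^*$. The value of the erased pairing is then
$\sum_aR_{a,a}=1$.
\end{proof}

Thus the monomial spheres are the $S_\Pi$ for sets $\Pi$ of monomial relations,
and $S_\Pi=S_{\langle\Pi\rangle}$ for every set $\Pi$ of pairings.

\section{Types}\label{sec:types}

The following invariant repackages the parameters of \cite{MaWe19b}.

\begin{definition}
Let $\Pi$ be a set of pairings.
\begin{enumerate}
\item Let $\Sigma\subseteq\Z$ be the subgroup generated by the color sums
  $c(\pi)$, $\pi\in\Pi$.
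\item Let $K\subseteq\Z\times\{\pm\}$ be the subgroup generated by the pairs
  $(\ell_s-\ell_r,-e_re_s)$ for all blocks $\{r<s\}$ of all $\pi\in\Pi$. The
  \emph{period} of $\Pi$ is the $m\in\N_0$ for which $K$ projects onto $m\Z$.
\item Let $X$ be the union of the sets $\ell_r-\ell_{r'}+m\Z$, where $r$ and $r'$
  lie in two crossing blocks of some $\pi\in\Pi$.
\end{enumerate}
We put $\type(\Pi)=(\Sigma,K,X)$ and order types by componentwise inclusion.
\end{definition}

Note that $X=-X=X+m\Z$. The restrictions in the next lemma are contained in the
results of \cite{MaWe20}. We give a direct proof.

\begin{lemma}\label{lem:restrictions}
Let $\Pi$ have type $(\Sigma,K,X)$ and period $m$.
\begin{enumerate}
\item We have $\Sigma\subseteq2m\Z$.
\item If $m\ge1$, then $X=\Z$ or $X=\Z\setminus m\Z$.
\item Suppose $0\notin X$. Then $K=\langle(m,-)\rangle$ if $m\ge1$, and $K$ is
  trivial if $m=0$.
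\end{enumerate}
\end{lemma}

\begin{proof}
By the \emph{class} of a point we mean its level modulo $m\Z$. The two points of
a block have the same class.

(a) Let $\pi\in\Pi$. By \ref{L2}, the levels occurring an odd number of times form
an interval of $|c(\pi)|$ integers. Every class contains an even number of
points, so every residue class meets this interval in an even number of elements.
If $m=0$, the interval is empty. If $m\ge1$, these $m$ even numbers differ by at
most one. They are therefore equal, and $2m$ divides $c(\pi)$.

For (b) and (c), consider a block $\{r<s\}$ of some $\pi\in\Pi$. Write
$\ell_s-\ell_r=jm$, with $j=0$ if $m=0$. Let $\nu(\kappa)$ be the number of points
of class $\kappa$ strictly between $r$ and $s$. If $\nu(\kappa)$ is odd, then
some block of class $\kappa$ crosses $\{r,s\}$.

A residue class $\kappa$ other than that of $\ell_r$ has exactly $|j|$ elements
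between $\ell_r$ and $\ell_s$. So \ref{L2} gives
\begin{equation}\label{eq:other}
  \nu(\kappa)\equiv j\pmod 2 .
\end{equation}
The total number of points strictly between $r$ and $s$ has the parity of
$h_{s-1}-h_r=jm-\frac12(e_r+e_s)$. Subtracting the other classes, we find for the
class $\kappa_0$ of $r$ that
\begin{equation}\label{eq:own}
  \nu(\kappa_0)\equiv j+\tfrac12(e_r+e_s)\pmod2 .
\end{equation}

(b) By the definition of $m$, some block has odd $j$. Then \eqref{eq:other} shows
$\Z\setminus m\Z\subseteq X$. As $X=X+m\Z$, the claim follows.

(c) If $0\notin X$, then $\nu(\kappa_0)$ is even for every block. By
\eqref{eq:own}, every generator of $K$ has the form $(jm,(-1)^j)$. As $K$
projects onto $m\Z$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:basic}
The basic relations have the following types, where $m,n\ge1$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
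 &\Sigma&K&X\\ \hline
(\mathrm H)&\{0\}&\{(0,+)\}&\{0\}\\
(\mathrm R)&\{0\}&\{0\}\times\{\pm\}&\{0\}\\
(\mathrm P_m)&\{0\}&\langle(m,+)\rangle&\Z\\
(\mathrm Q_m)&\{0\}&\langle(m,-)\rangle&\Z\setminus m\Z\\
(\mathrm Z_{m,n})&2mn\Z&\langle(m,-)\rangle&\Z\setminus m\Z
\end{array}
\]
\end{lemma}

\begin{proof}
In the notation of Section~\ref{sub:dictionary}, each variable contributes the
generator $(l'+c-l,\,ee')$ to $K$. The first four relations have $c=0$.

In $(\mathrm H)$ and $(\mathrm R)$ all levels are $0$ and there is an inverted
pair. The exponents are preserved in $(\mathrm H)$ and changed in $(\mathrm R)$.

In $(\mathrm P_m)$ the exponents are preserved. The variables $a$ and $b$ exchange
the levels $0$ and $m$, and the others keep their levels. This gives $K$, and
Lemma~\ref{lem:restrictions} gives $X=\Z$.

In $(\mathrm Q_m)$ the variables $a$ and $b$ change exponent and move from level
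$-1$ to level $m-1$. The variables $c_j$ keep their exponents and their levels
$0,\dots,m-2$. Each inverted pair consists of one of $a,b$ and one of the $c_j$.
Hence $0\notin X$, and Lemma~\ref{lem:restrictions}(b) gives $X$.

In $(\mathrm Z_{m,n})$ we have $c=2mn$. The variable in position
$p\in\{0,\dots,m-1\}$ of $W_q$ has level $(q-1)m+p$ on the left and $-qm+p$ on the
right. It contributes $((2n-2q+1)m,-)$ to $K$. Inverted variables belong to the
same $W_q$, so again $0\notin X$.
\end{proof}

\section{Implications between Relations}\label{sec:implications}

We now show that the type decides which relations follow from which. The tool is
a passage to groups. The idea of encoding categories of partitions by normal
subgroups of free products is due to Raum and Weber \cite{RaWe15}.

\subsection{Pairings as Group Relations}
Let $(g_a)_{a\in I}$ be a family of elements of a group, where $0\in I$. For a
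pairing $\pi$ and a labeling $i$ of its blocks by $I$, put
\[
  g(\pi,i)=g_{i(1)}^{e_1}\cdots g_{i(2k)}^{e_{2k}} .
\]
The family \emph{satisfies} $\pi$ if $g(\pi,i)=1$ for all $i$.

\begin{lemma}\label{lem:universal}
For every category $\mc C$ there is a family $(g_a)_{a\in\N_0}$ in some group
which satisfies exactly the pairings in $\mc C$.
\end{lemma}

\begin{proof}
Let $F$ be the free group on $(g_a)_{a\in\N_0}$. Call a word in the letters
$g_a^{\pm1}$ \emph{admissible} if it equals $g(\pi,i)$, letter by letter, for some
$\pi\in\mc C$ and some labeling $i$.

Admissible words are closed under concatenation, formal inversion and cyclic
rotation. They include the empty word and the words $g_a^eg_a^{-e}$. Hence they
are closed under inserting $g_a^eg_a^{-e}$ at any position. They are also closed
under deleting such a subword, because this amounts to erasing a turn whose two
points carry the same label.

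Consequently, whether a word is admissible depends only on its value in $F$, and
the admissible values form a normal subgroup. In the quotient, the generators
satisfy all pairings in $\mc C$.

Conversely, suppose that they satisfy $\pi$, and take an injective labeling $i$.
Then $g(\pi,i)$ is admissible. Each label in this word occurs exactly twice, so
$\pi$ is the only pairing from which the word can arise. Thus $\pi\in\mc C$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\Pi$ have type $(\Sigma,K,X)$. For a family $(g_a)_{a\in I}$ put $t=g_0$ and
$x_{a,l}=t^lg_at^{-l-1}$. The family satisfies all pairings in $\Pi$ if and only
if the following hold for all $a,b\in I$ and $l\in\Z$:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $t^c=1$ for all $c\in\Sigma$;
\item\label{G2} $x_{a,l+d}=x_{a,l}^{\varepsilon}$ for all $(d,\varepsilon)\in K$;
\item\label{G3} $x_{a,l+d}$ commutes with $x_{b,l}$ for all $d\in X$.
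\end{enumerate}
\end{lemma}

\begin{proof}
We have $t^hg_a=x_{a,h}t^{h+1}$ and $t^hg_a^{-1}=x_{a,h-1}^{-1}t^{h-1}$. Therefore
\begin{equation}\label{eq:rewrite}
  g(\pi,i)=y_1\cdots y_{2k}\,t^{c(\pi)},
  \qquad\text{where } y_r=x_{i(r),\ell_r}^{e_r}.
\end{equation}
Moreover, $x_{0,l}=1$ and $tx_{a,l}t^{-1}=x_{a,l+1}$.

Suppose that the family satisfies all $\pi\in\Pi$. Labeling all blocks of such a
$\pi$ by $0$ gives $t^{c(\pi)}=1$, whence \ref{G1}.

Next, label one block $\{r<s\}$ by $a$ and all others by $0$. This gives
$y_ry_s=1$. After conjugation by powers of $t$, this is \ref{G2} for the
generator $(\ell_s-\ell_r,-e_re_s)$. The pairs $(d,\varepsilon)$ for which
\ref{G2} holds for all $a$ and $l$ form a group. So \ref{G2} holds on all of $K$.

Finally, label two crossing blocks $\{r,s\}$ and $\{r',s'\}$, where $r<r'<s<s'$,
by $a$ and $b$, and all others by $0$. This gives
$y_ry_{r'}y_r^{-1}y_{r'}^{-1}=1$. Conjugating by powers of $t$ and using
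\ref{G2}, we obtain \ref{G3}.

Conversely, assume \ref{G1}--\ref{G3}, and take $\pi\in\Pi$ and any labeling. Then
$t^{c(\pi)}=1$, and $y_s=y_r^{-1}$ for each block $\{r,s\}$. Also, $y_r$ and
$y_{r'}$ commute whenever the blocks of $r$ and $r'$ cross. Choose a block
$\{r<s\}$ which encloses no other block. All points between $r$ and $s$ belong to
blocks crossing it, so $y_r$ and $y_s$ cancel in \eqref{eq:rewrite}. Repeating
this with the remaining blocks gives $g(\pi,i)=1$.
\end{proof}

\subsection{Comparison of Spheres}

\begin{theorem}\label{thm:comparison}
Let $\Pi$ and $\Pi'$ be sets of pairings, of types $(\Sigma,K,X)$ and
$(\Sigma',K',X')$. For $N\ge3$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\type(\Pi')\le\type(\Pi)$;
\item $\Pi'\subseteq\langle\Pi\rangle$;
\item $S_\Pi\subseteq S_{\Pi'}$.
\end{enumerate}
The implications \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}
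hold for all $N$. For $N=2$, condition \textup{(iii)} implies
$\Sigma'\subseteq\Sigma$, $K'\subseteq K$ and $X'\subseteq X\cup m\Z$, where $m$
is the period of $\Pi$.
\end{theorem}

\begin{proof}
Assume (i), and take the family given by Lemma~\ref{lem:universal} for
$\langle\Pi\rangle$. By Lemma~\ref{lem:three} it fulfills \ref{G1}--\ref{G3} for
$\type(\Pi)$, hence for $\type(\Pi')$. So it satisfies $\Pi'$, which proves (ii).
Proposition~\ref{prop:category}(b) shows that (ii) implies (iii).

Now let $N\ge2$ and assume (iii).

\textbf{Step 1: A model.} Let $\Lambda$ be the group with generators $x_{a,l}$,
for $1\le a\le N-1$ and $l\in\Z$, and with the relations \ref{G2} and \ref{G3}
for $\type(\Pi)$. The shift $x_{a,l}\mapsto x_{a,l+1}$ is an automorphism. Its
$2m$-th power is trivial, because $(2m,+)\in K$. By
Lemma~\ref{lem:restrictions}(a) we can form
\[
  \Gamma=\Lambda\rtimes\Z/\Sigma ,
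\]
where the generator $t$ of $\Z/\Sigma$ acts by the shift. Put $g_0=t$ and
$g_a=x_{a,0}t$. Then $t^lg_at^{-l-1}=x_{a,l}$, so this family satisfies $\Pi$ by
Lemma~\ref{lem:three}.

The tuple $z=N^{-1/2}(g_0,\dots,g_{N-1})$ in $C^*(\Gamma)$ is spherical. For any
pairing $\pi$, the element $z(\pi)$ is the average of the group elements
$g(\pi,i)$. It equals $1$ if and only if the family satisfies $\pi$. By (iii),
the family therefore satisfies $\Pi'$. Thus \ref{G1}--\ref{G3} hold in $\Gamma$
for $\type(\Pi')$.

\textbf{Step 2: Reading off the type.} From \ref{G1} we get
$\Sigma'\subseteq\Sigma$.

Let $C=\Z/2\Z$ if $(0,-)\in K$, and $C=\Z$ otherwise. Use \ref{G2} to eliminate
generators of $\Lambda$. We see that $\Lambda$ is generated by copies of $C$, one
for each pair $(a,\,l+m\Z)$, subject only to the commutation of those copies
whose levels differ by an element of $X$. Sending all but two distinct copies to
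$1$ maps $\Lambda$ onto $C\times C$ if these two are required to commute, and onto
the free product $C*C$ otherwise. Likewise, $\Lambda$ retracts onto each single
copy.

Let $(d,\varepsilon)\in K'$, so that $x_{1,d}=x_{1,0}^\varepsilon$. Both sides must
lie in the same copy of $C$. Hence $d\in m\Z$, and $(d,\varepsilon_0)\in K$ for
some sign $\varepsilon_0$. Then $x_{1,0}^{\varepsilon}=x_{1,0}^{\varepsilon_0}$,
so either $\varepsilon=\varepsilon_0$ or $(0,-)\in K$. In both cases
$(d,\varepsilon)\in K$.

Let $d\in X'$. If $N\ge3$, then $x_{1,d}$ and $x_{2,0}$ commute and generate
distinct copies of $C$, so $d\in X$. If $N=2$ and $d\notin m\Z$, the same argument
applies to $x_{1,d}$ and $x_{1,0}$.
\end{proof}

\section{Arf Semigroups}\label{sec:arf}

It remains to find the types of sets of \emph{monomial} relations. For positive
period, the results of Section~\ref{sec:types} suffice. This section treats
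period zero.

\subsection{The Obstruction}

\begin{proposition}\label{prop:obstruction}
Let $\Pi$ be a set of monomial relations of period $0$ and type $(\Sigma,K,X)$.
Then $M=\{0\}\cup(\N\setminus X)$ is an Arf semigroup.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrictions}(a), all color sums vanish. So in each relation of
$\Pi$, every variable has the same level on both sides. A positive integer $d$
lies in $M$ if and only if no relation of $\Pi$ inverts two variables whose
levels differ by $d$.

Let $d_1,d_2,d_3\in M$ with $d_3\le\min(d_1,d_2)$. If $d_3$ equals $d_1$ or $d_2$,
there is nothing to prove. So assume $d_3<\min(d_1,d_2)$. Take a relation $w=w'$
in $\Pi$ and variables $a$ and $b$ of levels $l$ and $l+d_1+d_2-d_3$. We must show
that they are not inverted.

Call a variable \emph{low} if it has level $l+d_1-d_3$, and \emph{high} if it has
level $l+d_1$. Note that
\[
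  l\;<\;l+d_1-d_3\;\le\;l+d_1\;<\;l+d_1+d_2-d_3 .
\]
As $d_1\in M$, the variable $a$ is inverted with no high variable. As $d_2\in M$,
the variable $b$ is inverted with no low variable.

\textbf{Case 1: $d_3=0$.} By \ref{L1}, some variable between $a$ and $b$ in $w$ is
both low and high. It is inverted with neither of them. Hence $a$ and $b$ are not
inverted.

\textbf{Case 2: $d_3>0$.} Now no low variable is inverted with a high one. Let
$\prec$ be the order of the variables in either one of the two words. Let
$\alpha$ and $\beta$ be the largest integers for which there are chains
\begin{align*}
  &u_1\prec v_1\prec u_2\prec v_2\prec\dots\prec u_\alpha\prec v_\alpha\prec a,\\
  &u'_1\prec v'_1\prec u'_2\prec\dots\prec v'_{\beta-1}\prec u'_\beta\prec b,
\end{align*}
with all $u_j,u'_j$ low and all $v_j,v'_j$ high. Where no such chain exists, we
take the value $0$. No two consecutive members of such a chain are inverted.
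Hence $\alpha$ and $\beta$ are the same for $w$ and for $w'$.

Suppose $a\prec b$. By \ref{L1}, a low variable lies between $a$ and $b$. Using it
to continue the first chain gives $\beta\ge\alpha+1$.

Suppose $b\prec a$. If $\beta\ge1$, then by \ref{L1} a high variable lies between
$u'_\beta$ and $b$. Using it to continue the second chain gives $\alpha\ge\beta$.
This inequality also holds if $\beta=0$.

So in both words, $a$ precedes $b$ if and only if $\alpha<\beta$. Hence $a$ and
$b$ are not inverted.
\end{proof}

\subsection{The Construction}
For the converse we need binary words with prescribed periods. The recursion
below is of the kind used by Guibas and Odlyzko \cite{GuOd81} to describe the
sets of periods of words.

\begin{lemma}\label{lem:word}
Let $M$ be an Arf semigroup and $d\in\N\setminus M$. There is a map
$\tau\colon\{0,\dots,d\}\to\{0,1\}$ such that $\tau(0)\ne\tau(d)$, and
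$\tau(l)=\tau(l')$ whenever $l'-l\in M$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $M$ simultaneously. If $M$ contains none of
$1,\dots,d$, any map with $\tau(0)\ne\tau(d)$ will do. Otherwise, let $p<d$ be the
least positive element of $M$, and put
\[
  M'=\{q-p\mid q\in M,\ q>0\}.
\]
This set contains $0$ and inherits the Arf condition from $M$. It contains $p$,
because $2p\in M$. It does not contain $d-p$.

Let $\tau'\colon\{0,\dots,d-p\}\to\{0,1\}$ be a map as in the statement for $M'$
and $d-p$. Since $p\in M'$, it extends to a $p$-periodic map $\tau$ on $\Z$.
Residue classes not meeting the domain of $\tau'$ receive arbitrary values. Then
\[
  \tau(d)=\tau'(d-p)\ne\tau'(0)=\tau(0).
\]
Let $q\in M$ be positive and $0\le l\le d-q$. Both $l$ and $l+q-p$ lie in the
domain of $\tau'$, and $q-p\in M'$. Hence
\[
  \tau(l+q)=\tau'(l+q-p)=\tau'(l)=\tau(l).\qedhere
\]
\end{proof}

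\begin{proposition}\label{prop:construction}
Let $M$ be an Arf semigroup. For every $d\in\N\setminus M$, some relation in
$(\mathrm A_M)$ inverts two variables whose levels differ by $d$. Consequently,
$(\mathrm A_M)$ has type $(\{0\},\{(0,+)\},X_M)$.
\end{proposition}

\begin{proof}
Take one variable for each triple $(l,j,\varepsilon)$, where $l$ and $j$ are
integers with
\[
  0\le l\le d,\qquad |j|\le d-l,
\]
and $\varepsilon\in\{\pm\}$. Give this variable the exponent $\varepsilon$. For
every map $\sigma\colon\{0,\dots,d\}\to\{0,1\}$ we arrange the variables into a
word $w_\sigma$.

For $n\in\Z$, let the word $T_n$ consist of the variables with $j+\sigma(l)=n$.
Those with $\varepsilon=+$ come first, in increasing order of $l$. They are
followed by those with $\varepsilon=-$, in decreasing order of $l$. Only finitely
many $T_n$ are non-empty, and we put
\[
  w_\sigma=\cdots T_{-1}T_0T_1\cdots .
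\]

A value $l$ occurs in $T_n$, once with each sign, if and only if
$|n-\sigma(l)|\le d-l$. If this holds for $l+1$, then it holds for $l$, since
$|\sigma(l+1)-\sigma(l)|\le1$. So the values occurring in $T_n$ form an initial
segment of $\{0,\dots,d\}$. It follows that each $T_n$ has exponent sum $0$, and
that the variable $(l,j,\varepsilon)$ has level $l$ in $w_\sigma$, whatever
$\sigma$ is.

Let $\tau$ be as in Lemma~\ref{lem:word}, and consider the relation $w_0=w_\tau$,
where $0$ is the zero map. The order of the variables in $w_\sigma$ is the
lexicographic order of the triples
\[
  \bigl(j+\sigma(l),\,-\varepsilon,\,\varepsilon l\bigr).
\]
Hence variables of levels $l$ and $l'$ with $\tau(l)=\tau(l')$ are not inverted.
This covers all pairs with $|l-l'|\in M$, so the relation belongs to
$(\mathrm A_M)$.

In $w_0$ the variable $(d,0,+)$ lies between $(0,0,+)$ and $(0,0,-)$. In $w_\tau$
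it lies in $T_{\tau(d)}$, whereas the other two lie in $T_{\tau(0)}$. As
$\tau(d)\ne\tau(0)$, it is inverted with one of them.

This proves $X_M\subseteq X$ for the type of $(\mathrm A_M)$. The reverse inclusion
and the values of $\Sigma$ and $K$ hold by the definition of $(\mathrm A_M)$.
\end{proof}

\begin{example}\label{ex:twelve}
The relation just constructed has $2(d+1)^2$ variables, and shorter ones may
exist. Consider
\[
  a\,b^*c^*d^*e\,f\,g\,h\,i^*j^*k^*l
  \;=\;c^*f\,a\,h\,i^*b^*k^*d^*e\,l\,g\,j^* .
\]
On both sides, $h,i$ have level $1$; $a,b,g,j$ have level $0$; $c,f,k,l$ have
level $-1$; and $d,e$ have level $-2$. The variables of even level keep their
order, and so do those of odd level. The pairs $\{a,c\}$ and $\{d,h\}$ are
inverted. Hence $X=\{\pm1,\pm3\}$. By Theorem~\ref{thm:comparison}, this single
relation defines the sphere in row~1 for $M=\{0,2,4,5,6,\dots\}$.
\end{example}

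\section{Classification
  [Main Theorems~\ref{main1} and~\ref{main2}]}\label{sec:class}

\begin{proposition}\label{prop:types}
Each set of relations in the table of Section~\ref{sec:main} has the type listed
there. Every set of monomial relations has one of these types.
\end{proposition}

\begin{proof}
For a union of sets of pairings, $\Sigma$ and $K$ are generated by the
corresponding groups of the parts. The set $X$ is the union of the sets of the
parts, saturated under translation by the new period. So the first claim follows
from Lemma~\ref{lem:basic} and Proposition~\ref{prop:construction}.

Let $\Pi$ be a set of monomial relations of type $(\Sigma,K,X)$ and period $m$. We
use Lemma~\ref{lem:restrictions} throughout.

\textbf{Case 1: $m=0$.} Then $\Sigma=\{0\}$. By
Proposition~\ref{prop:obstruction}, $X\setminus\{0\}=X_M$ for an Arf semigroup
$M$. If $K$ is trivial, we are in row~1 or row~2. Otherwise
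$K=\{0\}\times\{\pm\}$, which forces $0\in X$, and we are in row~3.

\textbf{Case 2: $m\ge1$.} Then $\Sigma=2mn\Z$ for some $n\in\N_0$. The subgroups of
$\Z\times\{\pm\}$ projecting onto $m\Z$ are
\[
  \langle(m,+)\rangle,\qquad\langle(m,-)\rangle,\qquad m\Z\times\{\pm\}.
\]
For the first, every block has two opposite colors, so $\Sigma=\{0\}$. Moreover
$X=\Z$, and we are in row~4. For the second, we are in row~5 or row~6. For the
third, $X=\Z$, and we are in row~7.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
(a) The types in the table are pairwise distinct. So the claim follows from
Proposition~\ref{prop:types} and Theorem~\ref{thm:comparison}.

(b) For $N=2$, every spherical tuple satisfies $(\mathrm H)$. Indeed,
$z_iz_j^*z_k=z_kz_j^*z_i$ is trivial for $i=k$. Otherwise we may assume $j=i$ by
symmetry, and then
\[
  z_iz_i^*z_k=(1-z_kz_k^*)z_k=z_k(1-z_k^*z_k)=z_kz_i^*z_i .
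\]
This gives the stated coincidences. By the last part of
Theorem~\ref{thm:comparison}, a sphere determines $\Sigma$, $K$ and $X\cup m\Z$,
where $m$ is the period. These data separate all spheres in rows~2, 3, 4, 6
and~7.

(c) Suppose that $\N\setminus M$ is finite. For each of its elements choose one
relation as in Proposition~\ref{prop:construction}. These finitely many relations
have the same type as $(\mathrm A_M)$, so they can replace it.

Conversely, suppose that a finite set $\Pi$ defines a sphere in rows~1--3. By
Theorem~\ref{thm:comparison}, $\Pi$ has period $0$ and satisfies
$X\setminus\{0\}=X_M$. A finite set of period $0$ has finite $X$, so
$\N\setminus M$ is finite.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Let $\Pi$ be a set of monomial relations. By Proposition~\ref{prop:types}, some
set $\Pi'$ in the table has the same type. By Theorem~\ref{thm:comparison},
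$S_\Pi=S_{\Pi'}$ for every $N$.
\end{proof}

In our notation, $\mc I_D$ is the set of pairings whose type has $\Sigma=\{0\}$,
trivial $K$ and $X\cap D=\emptyset$. By \cite[Main Theorem~1]{MaWe19a}, these sets
are pairwise distinct categories as $D$ runs over the subsemigroups of $\N_0$,
including the empty one.

\begin{proof}[Proof of the Corollary]
Let $M$ be an Arf semigroup. By Theorem~\ref{thm:comparison}, the relations in
row~1 generate $\mc I_M$, and those in row~2 generate $\mc I_{M\setminus\{0\}}$.

Conversely, suppose $\mc I_D=\langle\Pi\rangle$ for a set $\Pi$ of monomial
relations. The group $K$ of $\Pi$ is trivial, so its type lies in row~1 or row~2
for some Arf semigroup $M$. Thus $\mc I_D$ equals $\mc I_M$ or
$\mc I_{M\setminus\{0\}}$, and $D\cup\{0\}=M$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Comparison with Previous Work on Spheres}
The ten spheres of \cite{Ba15a} and \cite{Ba15c}, in the notation of the latter,
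occupy the following places in the table.
\begin{itemize}
\item $S^{N-1}_{\C,+}$, $S^{N-1}_{\C,*}$ and $S^{N-1}_{\C,\#}$ are rows~1, 2 and~3
  with $M=\N_0$.
\item $S^{N-1}_{\C}$ and $S^{N-1}_{\C,**}$ are row~4 with $m=1$ and $m=2$.
\item $S^{N-1}_{\R,+}$, $S^{N-1}_{\R,*}$ and $S^{N-1}_{\R}$ are rows~5, 6 and~7
  with $m=n=1$.
\item $\mathbb TS^{N-1}_{\R}$ and $S^{N-1}_{\C,\circ}$ are row~7 with $n=0$ and
  $m=1,2$.
\end{itemize}
The half-liberation relations of \cite{BaBi17} give row~4 for general $m$, and
row~2 with $M=\{0,2,3,\dots\}$.

The relation $a=a^*$ is $(\mathrm Z_{1,1})$. For $N\ge3$ it holds only in
rows~5--7 with $m=n=1$, which recovers the theorem of \cite{BaMe15}. Likewise,
the monomial spheres containing the classical complex sphere are those of
rows~1, 2 and~4.

\subsection{Comparison with Previous Work on Categories}
The seven rows correspond to the seven families of categories of pairings in
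\cite{MaWe19b}, where arbitrary semigroups occur in place of Arf semigroups. The
equivalence of (i) and (ii) in Theorem~\ref{thm:comparison} belongs to the
classification in \cite{MaWe18}, \cite{MaWe19a}, \cite{MaWe20} and \cite{Ma22}.
We included a proof for completeness. What the classification of spheres needs
beyond it is the passage to $C^*$-algebras, and
Propositions~\ref{prop:obstruction} and~\ref{prop:construction}.

In \cite[Sect.~9.3]{MaWe19a}, the semigroup $D=\{0,3,4,6,7,\dots\}$ is given as an
example for which the generator of $\mc I_D$ is not a permutation. Since
$4+4-3\notin D$, the Corollary shows that no set of permutations generates this
category. The same is true for $D\setminus\{0\}$. So the description by
transpositions which is suggested there for all semigroups not containing $0$
is not possible in general.

\subsection{Twisted Spheres}
In the twisted form of a monomial relation (see \cite{Ba15a}), the right-hand
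side receives a factor $-1$ for each inverted pair of variables to which
different indices are assigned. Let $\gamma_1,\dots,\gamma_N$ be pairwise
anticommuting self-adjoint unitary matrices. If $(z_i)$ is spherical, so is
$(z_i\otimes\gamma_i)$. Either of these tuples satisfies a relation if and only
if the other satisfies its twisted form. Twisted and untwisted relations
therefore obey the same implications, and both Main Theorems hold for twisted
monomial spheres as well.

\subsection{Further Questions}
\begin{enumerate}[label=(\arabic*)]
\item Intersecting a twisted with an untwisted monomial sphere leads to the
  polygonal spheres of \cite{Ba15b}. By the above, each such intersection is
  given by a pair of entries of the table. Which pairs give the same space?
\item What is the least number of variables needed in the relations defining the
  spheres attached to a given Arf semigroup? Example~\ref{ex:twelve} shows that
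  the construction of Proposition~\ref{prop:construction} is not optimal.
\end{enumerate}

\end{document}
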